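\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[Sharp invariance of plurigenera for foliations]{Sharp effective invariance of plurigenera for foliations on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

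\begin{abstract}
For a family $(X_t,\cF_t)_{t\in\Delta}$ of foliations with canonical singularities on normal surfaces, we give an explicit bound on $m$ beyond which $h^0(X_t,mK_{\cF_t})$ is a deformation invariant. The bound is attained by smooth families of every index, so no universal bound exists. We also show that invariance can fail for all $m$, both for log canonical singularities and in dimension at least three.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the range of integers $m$ for which the $m$-th plurigenus $p_m(\cF)=h^0(X,mK_\cF)$ of a foliated surface is invariant under deformation.

For projective manifolds, Siu \cite{Siu98,Siu02} proved that every plurigenus is invariant. For smooth families of foliated surfaces with reduced singularities, Brunella \cite{Bru01} proved that the Kodaira dimension is invariant. Cascini and Floris \cite[Theorem 1.1]{CF18} then proved the invariance of $p_m$ for such families. For elliptic fibrations and for foliations of general type they need $m$ to be sufficiently large. They give no bound, and they show that $m=1$ has to be excluded.

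Liu \cite{Liu17} allowed canonical singularities and a boundary, for smooth families of general type and for sufficiently divisible $m$. Chen \cite[Section 4]{Che21} treated families of minimal partial du Val resolutions of log canonical models with a fixed Hilbert function, with a bound that depends on the family. In higher dimension, Fan \cite{Fan25} proved the invariance of the volume for families of semistable fibrations.

Here we give an explicit and sharp bound, and we allow both the surfaces and the foliations to be singular, as long as the foliations are canonical. In the case of general type the bound involves four birational invariants. Let $Y$ be the canonical model of $\cF$ and let $P$ be the canonical divisor of the foliation on $Y$. Set
\[
v=P^2,\qquad \lambda=\frac{K_Y\cdot P}{P^2},\qquad \delta=\frac{(K_Y\cdot P)^2}{P^2}-K_Y^2 .
\]
Thus $v$ is the volume of $\cF$, and $\delta\ge0$ by the Hodge index theorem. The \emph{index} $i$ of $\cF$ is the least positive integer such that the pull-back of $iP$ to a resolution of $Y$ is an integral divisor. Define
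\[
\mu_1=\lambda+\sqrt{\delta\Big(i+\frac1v\Big)},\qquad
\mu_2=1+2\sqrt{\frac\delta v}+42\,\delta .
\]
Note that $\mu_2$ does not involve the index. Families are understood in the sense of Definition \ref{d_family}, which includes those of \cite{Bru01,CF18}.

\begin{teo}\label{t_main}
Let $(X_t,\cF_t)_{t\in\Delta}$ be a family of foliations with canonical singularities on normal surfaces, and let $m$ be a positive integer. Then $p_m(\cF_t)$ is constant near $t=0$ in each of the following cases.
\begin{enumerate}
\item $\kappa(\cF_0)\le1$ and $\cF_0$ is not induced by a non-isotrivial elliptic fibration.
\item $\cF_0$ is induced by a non-isotrivial elliptic fibration over a curve $C$, with $j$-invariant $j\colon C\to\bP^1$, and
\[
m>\frac{12}{\deg j}\Big(2g(C)-2+\sum_{c\in C}\Big(1-\frac1{n_c}\Big)\Big).
\]
Here $n_c=2,3,4,6$ if the fibre over $c$ has type $I_b^*$, $IV^{(*)}$, $III^{(*)}$, $II^{(*)}$ respectively, and $n_c=1$ otherwise.
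\item $\cF_0$ is of general type, $m\ge2$ and $m\ge\min\{\mu_1(\cF_0),\mu_2(\cF_0)\}$.
\end{enumerate}
\end{teo}

Write $m(\cF_0)$ for the least positive integer allowed by the theorem.

\begin{cor}\label{c_main}
In the setting of Theorem \ref{t_main}, $\kappa(\cF_t)$ is constant and $m(\cF_t)$ is locally bounded. If the surfaces $X_t$ are smooth, then $p_m(\cF_t)$ is constant on all of $\Delta$ for every $m\ge m_0$, where $m_0$ is the number $m(\cF_0)$ computed, in case $(3)$, with $K_{X_0}^2$ in place of $K_Y^2$.
\end{cor}

One might hope for a bound that is independent of the family, or for a theorem that covers log canonical singularities or higher dimensions. All three hopes are false.

\begin{teo}\label{t_sharp}
There are smooth projective families $(X_t,\cF_t)_{t\in\Delta}$ of each of the following kinds.
\begin{enumerate}
\item For any $i,g\ge1$ with $i(2g-1)\ge2$: foliated surfaces of general type, with reduced singularities and index $i$, such that $m(\cF_0)=\mu_1(\cF_0)=i(2g-1)$ and $p_m(\cF_t)$ jumps at $t=0$ for every $1\le m<m(\cF_0)$.
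\item For any $k\ge1$: non-isotrivial elliptic fibrations with reduced singularities, such that $m(\cF_0)=k+1$ and $p_k(\cF_t)$ jumps at $t=0$.
\item Foliated rational surfaces with log canonical singularities and with $K_{\cF_t}$ nef and big, such that $h^0(X_t,mK_{\cF_t})$ jumps at $t=0$ for every $m\ge1$.
\item For any $1\le r\le n-2$: regular foliations of rank $r$ on $n$-folds such that $p_m(\cF_t)$ jumps at $t=0$ for every $m\ge1$. The same jumps occur for canonical foliations of rank one and of general type on threefolds.
\end{enumerate}
\end{teo}

The examples in (1) also show that the constant $42$ in $\mu_2$ cannot be replaced by a number smaller than $1$. We do not determine the best constant, and we leave open the case of codimension one foliations in dimension at least three.

As in \cite{CF18}, we argue separately for each Kodaira dimension, and we treat general type by a vanishing theorem on the central fibre. There are three new ingredients.

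First, terminal foliation singularities are rigid, with no assumption on the canonical divisor of the total space (Lemma \ref{l_rigid}). This lets us run the minimal model program in singular families, and it replaces Brunella's study \cite{Bru01} of the negative part of $K_{\cF_t}$. For the general deformation theory of foliation singularities, see Spicer, Svaldi and Velazquez \cite{SSV25}.

Second, in Kodaira dimension one we extend the Iitaka fibration to the total space and apply adjunction on its base.

Third, we show that the negative part of $mP-K_Y$ has no integral part once $m\ge m(\cF)$, which gives an effective vanishing theorem (Theorem \ref{t_vanishing}). The use of the Hodge index theorem is familiar from effective versions of Matsusaka's theorem \cite{FdB96}. The sharp constant comes from adjunction for the foliation.

\section{Preliminary results}

We work over $\bC$, and we follow \cite{KM98} for singularities of pairs. A \emph{surface} is a connected normal compact Moishezon surface. We use Mumford's pull-back and intersection product for Weil divisors. The Hodge index theorem, the negativity lemma and the Zariski decomposition hold in this setting, and negative definite curves can be contracted \cite{Sak84}. We also use Sakai's form of the Kawamata--Viehweg theorem \cite[Theorem 5.1]{Sak84}: if $A$ is a nef and big $\bQ$-divisor on a surface $Y$, then
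\begin{equation}\label{e_sakai}
H^j(Y,K_Y+\lceil A\rceil)=0\qquad\text{for }j>0.
\end{equation}

A foliation $\cF$ on a surface $Y$ is a saturated subsheaf $T_\cF=\cO_Y(-K_\cF)$ of rank one of $T_Y$. For a birational morphism $g\colon Z\to Y$, let $\cF_Z$ be the induced foliation. Then $\cF$ is \emph{canonical} (resp.\ \emph{terminal}) if, for all $g$, every exceptional curve has non-negative (resp.\ positive) coefficient in $K_{\cF_Z}-g^*K_\cF$. Reduced singularities are canonical, and plurigenera are birational invariants of canonical foliations.

\begin{defi}\label{d_family}
A \emph{family of foliations with canonical singularities} $(X_t,\cF_t)_{t\in\Delta}$ consists of a proper flat morphism $\pi\colon\cX\to\Delta$ onto a disc, whose fibres $X_t$ are surfaces, and a foliation $\cF$ of rank one on $\cX$, tangent to the fibres, such that:
\begin{enumerate}
\item on each fibre, $\cF$ is regular outside a finite set;
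\item each $\cF_t=\cF|_{X_t}$ is canonical;
\item $\cO_\cX(mK_\cF)|_{X_t}=\cO_{X_t}(mK_{\cF_t})$ for all $m\ge1$ and all $t$;
\item $\pi$ is either projective or smooth.
\end{enumerate}
\end{defi}

Condition (3) is automatic if $\pi$ is smooth, and more generally if $K_\cF$ is $\bQ$-Cartier (Remark \ref{r_qcartier}). By Nakayama's lemma, it implies that $mK_\cF$ is Cartier wherever $mK_{\cF_t}$ is. Condition (4) is used only in Lemma \ref{l_kod1}.

Let $\rho_m$ be the rank of $\pi_*\cO_\cX(mK_\cF)$. By semicontinuity, $p_m(\cF_t)\ge\rho_m$, with equality outside a discrete set. So the conclusion of Theorem \ref{t_main} is that $p_m(\cF_0)=\rho_m$, and we may shrink $\Delta$ freely when we prove it.

\subsection{Singularities and classification}
We first list the known results that we need.

\begin{teo}[{\cite[I.2.2, I.2.4]{McQ08}, \cite{Che23}}]\label{t_sing}
Let $\cF$ be a canonical foliation on a surface $Y$. Every exceptional divisor over $Y$ is invariant. Where $K_\cF$ is $\bQ$-Cartier, $Y$ has quotient singularities. At a terminal point, $(Y,\cF)$ is formally the quotient of $(\bC^2_{x,z},\partial_x)$ by a finite cyclic group which acts diagonally, and freely outside the origin. Conversely, such quotients are terminal.
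\end{teo}

\begin{teo}[{\cite{McQ08,Men00,Bru03}, \cite[Chapters 8, 9]{Bru15}}]\label{t_class}
Let $\cF$ be a canonical foliation on a surface $Y$, with $K_\cF$ nef and $K_\cF^2=0$.
\begin{enumerate}
\item $\kappa(\cF)=0$ if and only if $K_\cF\equiv0$, and then $K_\cF$ is torsion.
\item If $\kappa(\cF)=1$, then $\cF$ is Riccati or turbulent, or it is induced by a non-isotrivial elliptic fibration or by an isotrivial fibration of genus at least two. In the first three cases the Iitaka fibration has genus at most one.
\item If $\kappa(\cF)=-\infty$, then $\cF$ is birational to a Hilbert modular foliation.
\end{enumerate}
\end{teo}

Suppose that two birational canonical foliations have nef canonical divisors. These divisors have the same pull-back to a common resolution $Z$, namely the positive part of $K_{\cF_Z}$. So the number $K_Y\cdot K_\cF$ is the same for both. In case (3) it is positive, because the canonical divisor of the Baily--Borel compactification is ample.

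If $\cF$ is canonical and $K_\cF$ is nef and big, then contracting all $K_\cF$-trivial curves gives the \emph{canonical model}. The foliation on this model is canonical, and its canonical divisor is positive on every curve.

\begin{teo}[Hacon--Langer \cite{HL21}]\label{t_HL}
Let $h\colon(Y,\cF)\to(Y',\cF')$ be a birational morphism of surfaces with canonical foliations such that $K_\cF=h^*K_{\cF'}$. Then, for all $m\ge1$, we have $h_*\cO_Y(mK_\cF)=\cO_{Y'}(mK_{\cF'})$ and $R^1h_*\cO_Y(mK_\cF)=0$.
\end{teo}

\subsection{Adjunction}
Let $\mathcal E$ be the set of numbers of the form $2g-2+\sum_j(1-1/n_j)$, where $g\ge0$ is an integer and $n_j\in\{2,3,\dots,\infty\}$. Its least positive element is $1/42$.

\begin{lem}\label{l_adj}
Let $\cF$ be a foliation on a surface $Y$ such that every exceptional divisor over $Y$ is invariant.
\begin{enumerate}
\item If $I$ is a reduced invariant divisor and $C$ is a component of $I$, then $(K_Y+I)\cdot C\le K_\cF\cdot C$.
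\item $K_Y-K_\cF$ is not big.
\item If $C$ is an irreducible curve which is not invariant, then there is $e\in\mathcal E$ such that
\[
(K_Y-K_\cF)\cdot C\le e\le (K_Y+C)\cdot C .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\colon Z\to Y$ be a birational morphism with reduced exceptional divisor $E$, and denote strict transforms by a prime. Let $I\ge0$ be reduced and invariant. Assume that $I'+E$ lies in the smooth locus of $Z$ and has simple normal crossings. Set
\[
L=K_Z-K_{\cF_Z}+I'+E .
\]
For a component $D$ of $I'+E$, the map $T_{\cF_Z}|_D\to T_D$ is non-zero, and it vanishes where $D$ meets another invariant curve. Hence $L\cdot D\le0$. The negativity lemma gives
\begin{equation}\label{e_neg}
g^*(K_Y-K_\cF+I)\le L .
\end{equation}

Take for $g$ a log resolution. Intersecting \eqref{e_neg} with $C'$ gives (1). If $I=0$, then $\cO_Z(L)\subseteq\Omega^1_Z(\log E)$ because $E$ is invariant. By the Bogomolov--Sommese theorem $L$ is not big, and (2) follows.

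For (3), let $I=0$. Let $g$ be a log resolution of $(Y,C)$ over those points of $C$ where this pair is not numerically plt, and an isomorphism elsewhere. At any other point of $C$, the pair is the quotient of a smooth surface with a smooth curve by a cyclic group, of order $n_j$ say \cite[Theorem 4.15]{KM98}. So $C'$ is smooth and
\[
e:=(K_Z+C'+E)\cdot C'=2g(C')-2+\sum_j\Big(1-\frac1{n_j}\Big)+E\cdot C'\in\mathcal E .
\]
In a smooth orbifold chart, let $\partial$ generate the foliation and let $h$ define $C'$. The functions $\partial(h)|_{C'}$ define a non-zero section of the orbifold line bundle $(K_{\cF_Z}+C')|_{C'}$. Thus $(K_{\cF_Z}+C')\cdot C'\ge0$, and \eqref{e_neg} gives $(K_Y-K_\cF)\cdot C\le L\cdot C'\le e$.

Finally, write $g^*(K_Y+C)=K_Z+C'+\sum b_kE_k$. Suppose that $E_k$ meets $C'$ and that $b_k<1$. By the connectedness theorem \cite[Theorem 5.48]{KM98}, the corresponding branch of $C'$ is then the only curve of coefficient at least $1$ near the fibre over $g(E_k)$. So $(Y,C)$ is numerically plt at $g(E_k)$, contrary to the choice of $g$. Hence $b_k\ge1$ whenever $E_k$ meets $C'$, and $e\le(K_Y+C)\cdot C$.
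\end{proof}

\subsection{Minimal model program in families}
The proof of the next lemma is a variant of Elkik's argument \cite{Elk78}.

\begin{lem}\label{l_normal}
Let $R$ be a complete normal local $\bC$-algebra of dimension three, and let $t\neq0$ be a non-unit. Assume that $\Spec R/tR$ is normal outside the closed point, and that its normalisation $S$ has rational singularities. Then $R$ is Cohen--Macaulay and $R/tR$ is normal.
\end{lem}

\begin{proof}
Let $h\colon Z\to\Spec R$ be a resolution on which the strict transform $S'$ of $\{t=0\}$ is regular. Grauert--Riemenschneider vanishing holds for $h$ by \cite{Mur25}. Hence $h_*\omega_Z(S')\to h_*\omega_{S'}=\omega_S$ is surjective. This map factors as
\[
h_*\omega_Z(S')\subseteq t^{-1}h_*\omega_Z\longrightarrow t^{-1}\omega_R/\omega_R\hookrightarrow\omega_S ,
\]
where the last map is injective because $\omega_R$ is $S_2$. So $\omega_R/t\omega_R\cong\omega_S$, and $\omega_R$ has depth three. Moreover $h_*\omega_Z=\omega_R$ by Nakayama's lemma. By Grothendieck duality, $Rh_*\cO_Z$ is the dual of the maximal Cohen--Macaulay module $\omega_R$. Thus $R=h_*\cO_Z$ is Cohen--Macaulay, and $R/tR$ is normal by Serre's criterion.
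\end{proof}

\begin{oss}\label{r_qcartier}
Assume (1) and (2) of Definition \ref{d_family}, and assume that $K_\cF$ is $\bQ$-Cartier. Then $X_t$ has quotient singularities, so Lemma \ref{l_normal} applies to the local index one covers of $K_\cF$. These covers are therefore Cohen--Macaulay. Hence so are the sheaves $\cO_\cX(mK_\cF)$, and (3) holds.
\end{oss}

In the next lemma $K_\cG$ is not assumed to be $\bQ$-Cartier.

\begin{lem}\label{l_rigid}
Let $(\cY,y)\to(\Delta,0)$ be a flat deformation of a normal surface germ $Y_0$. Let $\cG$ be a foliation of rank one on $\cY$, tangent to the fibres and regular along $Y_0\setminus\{y\}$. If $\cG_0$ is terminal at $y$, then $\cY\cong Y_0\times\Delta$ as germs over $\Delta$.
\end{lem}

\begin{proof}
Let $R=\widehat\cO_{\cY,y}$. By Theorem \ref{t_sing}, we have $R/tR=\bC[[x,z]]^\Gamma$, where $\Gamma$ is cyclic of order $n$ and acts on $x$ and on $z$ by faithful characters, and $\cG_0$ is generated by $\partial_x$.

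We first lift the first integral $z$. Let $U_k$ be the punctured spectrum of $R/t^{k+1}R$, and let $V_0$ be that of $\bC[[x,z]]$. The \'etale $\Gamma$-cover $V_0\to U_0$ extends uniquely to \'etale $\Gamma$-covers $V_k\to U_k$. The sheaf $\cO(K_\cG)$ is invertible along $U_0$, and differentiation along $\cG$ gives two-term complexes
\[
\mathcal K_k=[\cO_{V_k}\to\cO_{V_k}(K_\cG)]
\]
in degrees $0$ and $1$. They fit in exact sequences
\[
0\to\mathcal K_0\xrightarrow{t^k}\mathcal K_k\to\mathcal K_{k-1}\to0 .
\]
The differential of $\mathcal K_0$ is $\partial_x$. It is surjective on $H^0(V_0,\cO)=\bC[[x,z]]$, and it is injective on
\[
H^1(V_0,\cO)=\bigoplus_{a,b\ge1}\bC\,x^{-a}z^{-b}.
\]
Hence $\mathbb H^1(V_0,\mathcal K_0)=0$, and $z$ lifts to a compatible system $z_k\in\mathbb H^0(V_k,\mathcal K_k)$. We may take each $z_k$ to be an eigenvector of $\Gamma$. Since $R/t^{k+1}R$ has depth two, we have $z_k^n\in H^0(U_k,\cO)=R/t^{k+1}R$. Let $w\in R$ be the limit of these elements.

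Each component of $\operatorname{div}(w)$ meets $\{t=0\}$ in a curve, so it contains the generic point $\eta$ of $\{t=z=0\}$. By construction, $w$ is an $n$-th power in a finite \'etale extension of the completion of $R_\eta$. As $R$ is excellent, all multiplicities of $\operatorname{div}(w)$ are divisible by $n$.

Let $R'$ be the normalisation of $R$ in the field obtained by adjoining $w^{1/n}$. This extension has degree $n$, since $z$ has degree $n$ over $R/tR$. It is \'etale in codimension one, and hence over $U_0$ by purity. The preimage of $U_0$ is $V_0$, so the normalisation of $R'/tR'$ is $\bC[[x,z]]$. By Lemma \ref{l_normal}, $R'/tR'=\bC[[x,z]]$. Lifting $x$ and $z$ to eigenvectors, we get $R'=\bC[[x,z,t]]$ and $R=\bC[[x,z]]^\Gamma[[t]]$. We conclude by Artin approximation \cite{Art68}.
\end{proof}

On $(\bC^2/\Gamma)\times\Delta$ every divisorial sheaf is an eigensheaf of $\cO_{\bC^2\times\Delta}$. Thus, in Lemma \ref{l_rigid}, $K_\cG$ is $\bQ$-Cartier, Definition \ref{d_family}(3) holds near $y$, and the local Cartier index of $K_{\cG_t}$ is constant.

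\begin{prop}\label{p_mmp}
Let $(X_t,\cF_t)_{t\in\Delta}$ be a family of foliations with canonical singularities such that $K_{\cF_0}$ is pseudo-effective. After shrinking $\Delta$, there is a morphism $f\colon\cX\to\cY$ over $\Delta$, birational on each fibre, such that the induced family $(Y_t,\cG_t)_{t\in\Delta}$ satisfies $(1)$--$(3)$ of Definition \ref{d_family} and $K_{\cG_0}$ is nef. If $\pi$ is smooth, then $Y_t$ has quotient singularities, $K_\cG$ is $\bQ$-Cartier, and the Cartier index of $K_{\cG_t}$ is constant.
\end{prop}

\begin{proof}
Suppose that $K_{\cF_0}\cdot C<0$ for an irreducible curve $C$. Then $C^2<0$. Let $f_0\colon X_0\to Y_0$ contract $C$ to a point $y$. We have $K_{\cF_0}=f_0^*K_{\cG_0}+aC$ with $a>0$, so $\cG_0$ is terminal at $y$. In particular $y$ is a rational singularity. It follows that $R^1f_{0*}\cO_{X_0}=0$, and that $X_0$ has rational singularities along $C$.

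By \cite[11.4]{KM92}, the vanishing of $R^1f_{0*}\cO_{X_0}$ implies that $f_0$ extends to a morphism $f\colon\cX\to\cY$ onto a flat deformation of $Y_0$. The locus in $\cY$ over which $f$ is not an isomorphism meets $Y_0$ only at $y$. So we may assume that it is finite over $\Delta$ and that it lies in a neighbourhood of $y$ on which Lemma \ref{l_rigid} applies. This gives (1) and (3) for $\cG$.

Since rational surface singularities are $\bQ$-factorial, $K_\cF$ is $\bQ$-Cartier near $C$. Thus $-K_\cF$ is $f$-ample over a neighbourhood of $y$. By the negativity lemma $K_{\cF_t}\ge f_t^*K_{\cG_t}$, so $\cG_t$ is canonical.

Each such step lowers the rank of the group of numerical classes of Weil divisors on the central fibre. So after finitely many steps $K_{\cG_0}$ is nef. If $\pi$ is smooth, every singular point of the final surface $Y_0$ is of the kind described in Lemma \ref{l_rigid}, and the last assertion follows.
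\end{proof}

\subsection{Fibrations in families}

\begin{lem}\label{l_fibration}
Let $\cY\to\Delta$ be a proper flat family of surfaces, and let $\varphi_0\colon Y_0\to C_0$ be a morphism with connected fibres onto a smooth curve. Let $u$ be a meromorphic function on $\cY$ which is holomorphic along the general fibre of $\varphi_0$, and such that $u|_{Y_0}$ is the pull-back of a non-constant function on $C_0$. Then the following hold after shrinking $\Delta$.
\begin{enumerate}
\item $\varphi_0$ extends to a morphism $\varphi\colon\cY\to\cC$ with connected fibres onto a smooth family of curves $\cC\to\Delta$.
\item Let $B_1,\dots,B_k\subset\cC$ be distinct prime divisors which dominate $\Delta$, such that $\varphi^*B_j$ is divisible by an integer $n_j\ge2$. Then $\bigcup B_j$ is \'etale over $\Delta$ near $C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde\cY$ be the normalised graph of $u$, and let $\widetilde\cY\to\widetilde\cC$ be the Stein factorisation of $(u,t)\colon\widetilde\cY\to\bP^1\times\Delta$. The strict transform of $Y_0$ maps onto one component of the central fibre of $\widetilde\cC$. The other components are negative definite. Contract them to get a normal space $\cC$ with irreducible central fibre $C'$, and let $\widetilde\varphi\colon\widetilde\cY\to\cC$ be the induced map.

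Let $\Phi$ be a general fibre of $\varphi_0$. The map $(u,t)$ is a submersion along $\Phi$, so $\Phi$ is a whole fibre of $\widetilde\varphi$. By properness, the point $\widetilde\varphi(\Phi)$ has a neighbourhood $V$ such that $\widetilde\cY\to\cY$ is an isomorphism along $\widetilde\varphi^{-1}(V)$. After shrinking $\Delta$, every fibre of $\cC\to\Delta$ is irreducible and meets $V$. A positive-dimensional fibre of $\widetilde\cY\to\cY$ is connected and its image misses $V$, so this image is a point. Hence $\widetilde\varphi$ descends to a morphism $\varphi\colon\cY\to\cC$ with connected fibres of dimension one. Its restriction to $Y_0$ is $\varphi_0$ followed by the normalisation $C_0\to C'$. Since $Y_0$ is reduced, $C'=\operatorname{div}(t)$.

Set $\mathcal B=\sum(1-1/n_j)B_j$, which may be zero, and fix $c\in C'$. Let $y$ be a general point of a component of $\varphi^{-1}(c)$. Then $\cY$ is smooth over $\Delta$ at $y$. Choose a surface germ $(S,y)\subset\cY$ which is smooth over $\Delta$ and meets $\varphi^{-1}(c)$ only at $y$. The map $\psi\colon(S,y)\to(\cC,c)$ is finite and surjective, and its ramification indices over $B_j$ are multiples of $n_j$. So $(\cC,c)$ is $\bQ$-factorial and
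\[
K_S+S_0=\psi^*(K_\cC+C'+\mathcal B)+R\qquad\text{with }R\ge0,
\]
where $S_0=S\cap Y_0$. By \cite[Proposition 5.20]{KM98}, the pair $(\cC,C'+\mathcal B)$ is plt at $c$. Therefore $C'$ is smooth \cite[Proposition 5.51]{KM98}, which proves (1). By adjunction,
\[
\sum_j\Big(1-\frac1{n_j}\Big)(B_j\cdot C')_c<1 .
\]
Since $n_j\ge2$, we get $\sum_j(B_j\cdot C')_c\le1$, which proves (2).
\end{proof}

\section{Proof of the main results}

If $\kappa(\cF_0)=-\infty$, then Theorem \ref{t_main} follows from semicontinuity. So we assume that $\kappa(\cF_0)\ge0$. We fix $f\colon\cX\to\cY$ and $\cG$ as in Proposition \ref{p_mmp}. Then $p_m(\cF_t)=p_m(\cG_t)$ for all $m$ and $t$.

\subsection{Kodaira dimension 0}

\begin{prop}\label{p_kod0}
If $\kappa(\cF_0)=0$, then $p_m(\cF_0)=\rho_m$ for all $m\ge1$.
\end{prop}

\begin{proof}
By Theorem \ref{t_class}, $K_{\cG_0}$ is torsion. So a multiple of $K_\cG$ is Cartier and topologically trivial near $Y_0$. Thus $K_{\cG_t}\equiv0$ for small $t$, and $K_{\cG_t}$ is torsion, again by Theorem \ref{t_class}. Choose $r$ such that $rK_{\cG_t}\sim0$ for $t=0$ and for uncountably many other $t$. Then $\rho_r>0$, so $rK_\cG$ has a section which is not divisible by $t$. This section has no zero on $Y_0$, and we may assume that $rK_\cG\sim0$.

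The associated cyclic cover $\cY'=\Spec_\cY\bigoplus_{m=0}^{r-1}\cO_\cY(mK_\cG)$ is proper and flat over $\Delta$. Its fibres are reduced by Definition \ref{d_family}(3). Hence
\[
h^0(Y'_t,\cO_{Y'_t})=\sum_{m=0}^{r-1}p_m(\cG_t)
\]
is constant. Each summand is upper semicontinuous, so each is constant. Finally, $p_{m+r}(\cG_t)=p_m(\cG_t)$.
\end{proof}

\subsection{Kodaira dimension 1}
Assume that $\kappa(\cF_0)=1$. A nef divisor of Iitaka dimension one on a surface is semi-ample. So $K_{\cG_0}$ is $\bQ$-linearly equivalent to the pull-back of an ample $\bQ$-divisor under a fibration $\varphi_0\colon Y_0\to C_0$. In particular we may assume that $K_\cG$ is $\bQ$-Cartier. By Riemann--Roch, the numbers $K_{\cG_t}^2=0$ and $K_{Y_t}\cdot K_{\cG_t}$ do not depend on $t$.

\begin{lem}\label{l_kod1}
We have $\kappa(\cG_t)=1$ for very general $t$.
\end{lem}

\begin{proof}
There are K\"ahler classes $\omega_t$ on $X_t$ which vary continuously for small $t$. This is clear if $\pi$ is projective, and it is the Kodaira--Spencer stability theorem if $\pi$ is smooth. We have $f_t^*K_{\cG_t}\cdot\omega_t>0$ for small $t$. As $K_{\cG_t}^2=0$, the divisor $K_{\cG_t}$ is pseudo-effective and not numerically trivial. For very general $t$ it is not big, by semicontinuity. Its negative part then has self-intersection zero, so $K_{\cG_t}$ is nef.

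Suppose that the lemma fails. By Theorem \ref{t_class}, the very general $\cG_t$ is Hilbert modular. Hence $K_{Y_0}\cdot K_{\cG_0}>0$, and $\varphi_0$ has genus at least two. So $\cG_0$ is induced by an isotrivial fibration of genus at least two. By \cite{Ser96}, $Y_0$ is birational to $W=(A\times B)/\Gamma$, where $\Gamma$ is a finite group acting faithfully on the smooth curves $A$ and $B$, and the foliation $\cG_W$ is tangent to the factor $A$. Here $g(A)\ge2$. The Iitaka fibration is $W\to A/\Gamma$, so $g(B)\ge2$ as well.

We claim that $Y_0=W$. The foliation $\cG_W$ is terminal and $K_{\cG_W}$ is nef. On a common resolution, $K_{\cG_W}$ and $K_{\cG_0}$ have the same pull-back. So every curve which is exceptional over $W$ has positive discrepancy for $\cG_0$, and is exceptional over $Y_0$. Thus $W\to Y_0$ is a morphism, and it contracts only $K_{\cG_W}$-trivial curves. These are the fibres of $W\to A/\Gamma$, which are irreducible and cannot be contracted. This proves the claim.

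By Lemma \ref{l_rigid}, $\cY\to\Delta$ is a smooth family of orbifolds. So the orbifold \'etale cover $A\times B\to Y_0$ extends to a cover $\cY'\to\cY$ with $\cY'$ smooth over $\Delta$. By the K\"unneth formula $H^1(T_{A\times B})=H^1(T_A)\oplus H^1(T_B)$. Hence $\cY'$ is the fibre product of a deformation $\mathcal A$ of $A$ and a deformation of $B$. Let $p\colon\cY'\to\mathcal A$ be the projection and let $\cG'$ be the pull-back of $\cG$. The map $T_{\cG'}\to p^*T_{\mathcal A/\Delta}$ is an isomorphism on the central fibre, and therefore on nearby fibres. So $\kappa(\cG_t)=\kappa(p^*K_{A_t})=1$, a contradiction.
\end{proof}

\begin{prop}\label{p_kod1}
If $\kappa(\cF_0)=1$, then $p_m(\cF_0)=\rho_m$ for all $m\ge m(\cF_0)$. Moreover $m(\cF_t)=m(\cF_0)$ for small $t$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We reduce to a family of curves. By Lemma \ref{l_kod1}, we have $\rho_r\ge2$ for some $r$ such that $rK_\cG$ is Cartier and $rK_{\cG_0}$ is a pull-back from $C_0$. Choose two sections of $rK_\cG$ which are linearly independent on $Y_0$. Lemma \ref{l_fibration} applies to their quotient, and gives $\varphi\colon\cY\to\cC$. The line bundle $\cO_\cY(rK_\cG)$ is trivial on the fibres of $\varphi_0$. So, after shrinking $\Delta$, it is numerically trivial on all fibres of $\varphi$.

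On a general fibre $\Phi$ of $\varphi$, the line bundle $\cO_\Phi(K_\cG)$ is trivial. Indeed it has degree zero; it equals $\omega_\Phi$ if $\cG$ is tangent to $\varphi$, and otherwise $d\varphi$ gives a non-zero section of it. Hence $K_\cG$ is linearly equivalent to an integral divisor which does not dominate $\cC$. We may assume that this divisor contains no $Y_t$. By Zariski's lemma on the surfaces $Y_t$, it equals $\varphi^*\Theta$ for a $\bQ$-divisor $\Theta$ on $\cC$.

Let $B_j$ be the components of $\Theta$ whose coefficients are not integers, and let $n_j\ge2$ be the denominators of these coefficients. Since $\varphi^*\Theta$ is integral, $n_j$ divides $\varphi^*B_j$. By Lemma \ref{l_fibration}(2), we may assume that the $B_j$ are disjoint sections of $\cC\to\Delta$. Set $\Theta_t=\Theta|_{C_t}$. Then
\begin{equation}\label{e_curve}
p_m(\cG_t)=h^0(C_t,\lfloor m\Theta_t\rfloor).
\end{equation}
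The genus $g$ of $C_t$, the degree of $\lfloor m\Theta_t\rfloor$ and the number $\deg\Theta_t>0$ do not depend on $t$.

\smallskip\noindent\textbf{Step 2.} Assume that $\cG_0$ is not tangent to $\varphi_0$. Then the same holds for small $t$, and we are in case (1) of Theorem \ref{t_main}. We may take $\Theta=K_{\cC/\Delta}+\theta$, where $\varphi^*\theta\ge0$ is the zero divisor of
\[
d\varphi\colon T_\cG\to\varphi^*T_{\cC/\Delta}.
\]
Along a component of $\varphi^*B_j$ of multiplicity $l\ge n_j$, this map vanishes to order at least $l-1$. So the coefficient $\theta_j$ of $B_j$ in $\theta$ satisfies $\theta_j\ge1-1/n_j\ge\{m\theta_j\}$. Therefore $\lfloor m\theta\rfloor\ge(m-1)\theta$, and
\[
\deg\lfloor m\Theta_t\rfloor\ge2g-2+(m-1)\deg\Theta_t .
\]
For $m\ge2$, Riemann--Roch shows that \eqref{e_curve} is constant. For $m=1$, the number $h^0(K_{C_t}+\lfloor\theta_t\rfloor)$ depends only on $g$ and on the degree of the effective divisor $\lfloor\theta_t\rfloor$.

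\smallskip\noindent\textbf{Step 3.} Assume that $\cG_0$ is tangent to $\varphi_0$. Then $\varphi_0$ is a non-isotrivial elliptic fibration, and so is $\varphi_t$ for small $t$. The foliation $\cG_t$ is tangent to $\varphi_t$. Otherwise it would be everywhere transverse to the general fibre, and its holonomy would make $\varphi_t$ isotrivial.

By Kodaira's canonical bundle formula, $K_{\cG_t}\sim\varphi_t^*M_t$, where the moduli part $M_t$ has degree $(\deg j)/12$ and its coefficient at $c$ has denominator $n_c$ (see \cite[Section 2.2]{CF18}). So $\Theta_t\sim M_t$, and the bound in Theorem \ref{t_main}(2) equals
\[
\frac{2g-2+\sum_j(1-1/n_j)}{\deg\Theta_t}.
\]
This number is independent of $t$. If $m$ exceeds it, then
\[
\deg\lfloor m\Theta_t\rfloor\ge m\deg\Theta_t-\sum_j\Big(1-\frac1{n_j}\Big)>2g-2,
\]
and \eqref{e_curve} is constant.
\end{proof}

\subsection{Foliations of general type}

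\begin{teo}\label{t_vanishing}
Let $(Y,\cF)$ be the canonical model of a foliation of general type. If $m\ge2$ and $m\ge\min\{\mu_1,\mu_2\}$, then $H^j(Y,mK_\cF)=0$ for $j>0$.
\end{teo}

\begin{proof}
Write $P=K_\cF$, $K=K_Y$, $D=mP-K$ and $a=\sqrt{\delta/v}$. The class $K-\lambda P$ is orthogonal to $P$ and has square $-\delta$.

\smallskip\noindent\textbf{Step 1.} We show that $D$ is big. By Lemma \ref{l_adj}(2), $K-P$ is not big. Since $(K-P)\cdot P=(\lambda-1)v$ and $(K-P)^2=(\lambda-1)^2v-\delta$, it follows that
\begin{equation}\label{e_lambda}
\lambda\le1+a .
\end{equation}
If $\delta>0$, then both $\mu_1$ and $\mu_2$ exceed $\lambda+a$. If $\delta=0$, then $\lambda+a\le1<m$. In either case $m>\lambda+a$. Thus $D\cdot P>0$ and $D^2=(m-\lambda)^2v-\delta>0$, so $D$ is big.

Let $D=A+B$ be the Zariski decomposition, with $A$ nef and big. By \eqref{e_sakai}, it is enough to prove that $\lfloor B\rfloor=0$, since then $K+\lceil A\rceil=mP$.

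\smallskip\noindent\textbf{Step 2.} Let $I$ be the reduced sum of the invariant components of $B$, and let $h\colon Y\to Y'$ be its contraction. Every exceptional divisor over $Y'$ is invariant. For a component $C$ of $B$ which is not invariant, set $C^*=h^*h_*C$. Then $C^*\ge C$, and $C^*$ is supported on $B$. We claim that
\begin{equation}\label{e_claim}
D\cdot C^*\ge0 .
\end{equation}

Set
\[
d=P\cdot C^*,\qquad u=\frac{K\cdot C^*}{d},\qquad \sigma=-\frac{(C^*)^2}{d}.
\]
Since $iP\cdot C$ is a positive integer, we have $d\ge1/i$. Since $B$ is negative definite, we have $\sigma>0$. Suppose that \eqref{e_claim} fails, so that $u>m\ge2$. Lemma \ref{l_adj}(3), applied to $h_*C\subset Y'$, gives $e\in\mathcal E$ with
\[
0<d(u-1)\le e\le d(u-\sigma).
\]
Hence $\sigma\le1$ and $d(u-\sigma)\ge1/42$. We obtain the two estimates
\begin{equation}\label{e_two}
\frac\sigma d\le i\qquad\text{and}\qquad\frac\sigma d\le42\,\sigma(u-\sigma)\le42(u-1),
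\end{equation}
where the last inequality holds because $\sigma\le1<u/2$.

The intersection form is negative definite on $P^\perp$. The Cauchy--Schwarz inequality for $K-\lambda P$ and $C^*/d-P/v$ reads
\begin{equation}\label{e_hodge}
(u-\lambda)^2\le\delta\Big(\frac1v+\frac\sigma d\Big).
\end{equation}
With the first estimate in \eqref{e_two}, this gives $u\le\mu_1$. If $u-1>a$, then \eqref{e_lambda} and the second estimate give
\[
(u-1-a)^2\le a^2+42\,\delta(u-1),
\]
so $u-1\le2a+42\delta$. Thus $u\le\mu_2$, and this is also true if $u-1\le a$. We get $u\le\min\{\mu_1,\mu_2\}\le m$, a contradiction. This proves \eqref{e_claim}.

\smallskip\noindent\textbf{Step 3.} The divisor $B^*=h^*h_*B$ is a positive combination of the $C^*$. Since $A\cdot B^*=0$, we get
\[
(B^*)^2=B\cdot B^*=D\cdot B^*\ge0 .
\]
As $B$ is negative definite, $B^*=0$, and so $\Supp B=I$. For each component $C$ of $I$, Lemma \ref{l_adj}(1) gives
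\[
(B-I)\cdot C=mP\cdot C-(K+I)\cdot C\ge(m-1)P\cdot C>0 .
\]
By the negativity lemma, every component of $I$ has positive coefficient in $I-B$. Hence $\lfloor B\rfloor=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Propositions \ref{p_kod0} and \ref{p_kod1} give (1) and (2). In case (3), apply Theorem \ref{t_HL} to the morphism from $Y_0$ to its canonical model. Together with Theorem \ref{t_vanishing}, it gives $H^j(Y_0,mK_{\cG_0})=0$ for $j>0$. By semicontinuity the same holds for small $t$. So $p_m(\cG_t)=\chi(Y_t,mK_{\cG_t})$ is constant near $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_main}]
Theorem \ref{t_main} applies at every point of $\Delta$, so $p_m(\cF_t)=\rho_m$ for all $m\ge m(\cF_t)$. Hence $\kappa(\cF_t)$ is constant. If it is at most one, then $m(\cF_t)$ is constant: it equals $1$ when $\kappa\le0$, and Proposition \ref{p_kod1} applies when $\kappa=1$.

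Assume that $\kappa(\cF_t)=2$. By Theorem \ref{t_vanishing} and Riemann--Roch on the canonical model \cite[Sections 1, 2]{HL21}, we have
\[
\rho_m=\tfrac12v(\cF_t)\big(m^2-\lambda(\cF_t)m\big)+O(1).
\]
So $v$ and $\lambda$ are constant. Any resolution $Z$ of $X_t$ dominates the canonical model $Y$ of $\cF_t$, so $K_Y^2\ge K_Z^2$. A resolution of $\cX$ resolves all the fibres over a small punctured disc simultaneously. Hence $\delta(\cF_t)$ is locally bounded, and so is $\mu_2(\cF_t)$.

If $\pi$ is smooth, then $\delta(\cF_t)\le\lambda^2v-K_{X_0}^2$ for all $t$. It remains to see that $i$ is locally constant. In Proposition \ref{p_mmp} we have $K_{\cG_t}^2=K_{\cG_0}^2=v$, which is the volume of $K_{\cG_t}$. So the negative part of $K_{\cG_t}$ is zero. Since $Y_t$ has rational singularities, $i(\cF_t)$ is then the Cartier index of $K_{\cG_t}$, which is constant.
\end{proof}

\subsection{Some examples}
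The four examples below prove Theorem \ref{t_sharp}.

Call a zero of a vector field \emph{good} if its linear part is invertible and has two eigenvalues with non-real ratio. This is an open condition. Good zeros are reduced on surfaces, and they are canonical in any dimension \cite{MP13}.

We use the following dimension count. Let $U$ be a smooth variety of dimension $n\ge2$, and let $V$ be a finite-dimensional space of twisted vector fields which generates $1$-jets on $U$. At each point, the jets with a zero that is not good form a semi-algebraic set of real codimension greater than $2n$. So, in any translate of $V$, the fields that have only good zeros on $U$ are dense.

\begin{ex}[General type]\label{e_general}
Fix $i,g\ge1$ with $\mu:=i(2g-1)\ge2$. Let $C$ be a curve of genus $g$ and let $p\in C$. Choose a family $\eta_t$ of divisors of degree zero, with non-constant class, such that $(2g-2)p+(\mu-1)\eta_0\sim K_C$. Set $L_t=\frac1ip+\eta_t$. For small $t$,
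\begin{equation}\label{e_jump}
\lfloor(\mu-1)L_t\rfloor\sim K_C\quad\text{if and only if}\quad t=0 .
\end{equation}

Regard $L_t$ as a line bundle on the orbifold obtained from $C$ by giving $p$ the order $i$. Let $Y_t$ be the coarse space of $\bP(\cO\oplus L_t)$. It has Picard number two, and it has disjoint sections $S_0$, $S_\infty$ with $S_0^2=-1/i$ and $S_\infty^2=1/i$. If $i>1$, it has two cyclic quotient singularities of order $i$, one on each section. Adjunction gives $K_{Y_t}\cdot S_0=2g-1$. For integers $a\le b$ we have
\begin{equation}\label{e_sections}
h^0(Y_t,bS_\infty-aS_0)=\sum_{k=a}^bh^0(C,\lfloor kL_t\rfloor).
\end{equation}

On the total space $\cY$, the divisor $S_\infty$ is semi-ample over $\Delta$, and the associated morphism is an isomorphism outside $S_0$. Let $N$ be large and divisible, and set $A=(N-1)S_\infty-S_0$. By Serre's theorem, the sections of $T_{\cY/\Delta}(A)$ generate $1$-jets on the smooth locus of $Y_0\setminus S_0$. The Euler field along the ruling is a nowhere vanishing section of the orbifold bundle $T_{\cY/\Delta}(-S_0-S_\infty)$. Multiplying it by a general section of $NS_\infty$, we get a section of $T_{\cY/\Delta}(A)$ which vanishes neither on $S_0\cap Y_0$ nor at the orbifold points of $Y_0$.

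Perturb this section so that all its zeros on $Y_0$ are good. For small $t$ we obtain foliations $\cF_t$ with $K_{\cF_t}=A|_{Y_t}$. They are reduced on the smooth locus and terminal at the singular points of $Y_t$. The simultaneous minimal resolution is a smooth family of foliations with reduced singularities.

The divisor $A$ has degree $1/i$ on $S_0$ and degree $N-2$ on the general fibre of the ruling, so it is ample. Thus $Y_t$ is the canonical model, and the index is $i$. For the curve $S_0$, the quantities in \eqref{e_hodge} are $d=1/i$, $\sigma=1$ and $u=\mu$. Since the Picard number is two, \eqref{e_hodge} is an equality. As $\lambda=O(1/N)$, we get $\mu_1=\mu$.

By \eqref{e_sections},
\[
p_m(\cF_t)=\sum_{k=m}^{m(N-1)}h^0(C,\lfloor kL_t\rfloor).
\]
All summands are upper semicontinuous. If $1\le m<\mu$, then the summand with $k=\mu-1$ occurs, and it jumps at $t=0$ by \eqref{e_jump}. So $p_m$ jumps for all $1\le m<\mu$, and Theorem \ref{t_main} forces $m(\cF_0)=\mu$.

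For $g=1$ and $N\to\infty$, we have $v\to\infty$ and $\delta\to i=\mu$. So a bound of the form $1+2\sqrt{\delta/v}+c\,\delta$ requires $c\ge1$.
\end{ex}

\begin{ex}[Elliptic fibrations]\label{e_elliptic}
This extends an example of Cascini and Floris \cite[Section 3.4]{CF18} from $k=1$ to every $k$. Let $S\to E$ be the pull-back of a general rational elliptic surface under a general double cover $E\to\bP^1$ of genus one. Then $K_{S/E}$ is the pull-back of a divisor $L$ of degree $2$ on $E$.

Choose a non-constant family of divisor classes $A_t$ on $E$ with $A_0=kL$. Let $h_t\colon C_t\to E$ be a family of double covers, given by reduced divisors in $|2A_t|$ which avoid the singular fibres. Let $\cF_t$ be induced by the fibration $X_t=S\times_EC_t\to C_t$. All singular fibres have type $I_1$, so $\cF_t$ is reduced. We have $2g(C_t)-2=4k$ and $\deg j=48$. Hence $m(\cF_t)=k+1$. On the other hand,
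\[
p_k(\cF_t)=h^0(C_t,kh_t^*L)=h^0(E,kL)+h^0(E,kL-A_t)
\]
jumps at $t=0$.
\end{ex}

\begin{ex}[Log canonical singularities]\label{e_lc}
We use the classical fact that linear systems on a rational surface are sensitive to their restriction to an anticanonical curve (cf.\ \cite{Har97}).

Let $Z\subset\bP^2$ be the union $\{x^3=y^3\}$ of three lines through $o=[0:0:1]$. Let $\omega$ be a primitive cube root of unity. The group generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(\omega x,\omega^2y)$ permutes the three lines transitively. Its invariants are generated by $xy$, $x^3+y^3$ and $z$. So a polynomial in $z$ of degree at most $e$, with no term in $z^{e-1}$, equals $a(1,1,z)$ for some invariant form $a$ of degree $e$. Set
\begin{align*}
Q&=z^{11}-2tz^{10}+10t^2z^9-1,\\
3\beta&=11Q-(z-t)Q'=9tz^{10}+90t^3z^8-11,\\
\alpha&=(z-t)Q+z\beta .
\end{align*}
Then $\beta$ has no term in $z^9$, and $\alpha$ is monic of degree $12$ with no term in $z^{11}$. Extend $\alpha$ and $\beta$ to invariant forms $a$ and $b$ of degrees $12$ and $10$, which depend polynomially on $t$. Consider
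\[
\xi_t=a\,\partial_z+b\,(y^2\partial_x+x^2\partial_y)\in H^0(\bP^2,T_{\bP^2}(11)).
\]
In the chart $[1+w:1-w:z]$, the functions $a$ and $b$ are even in $w$, and
\begin{align*}
\xi_t&=\big(a-zb(1+w^2)\big)\partial_z-bw(3+w^2)\partial_w\\
&=(z-t)Q\,\partial_z+\big((z-t)Q'-11Q\big)w\,\partial_w+O(w^2).
\end{align*}
So, for small $t$, the zeros of $\xi_t$ on each line are as follows. At $o$ and at the eleven roots of $Q$, the linear part is a non-zero scalar. At $z=t$ there is a reduced singularity with eigenvalue ratio $-11$.

Add to $\xi_t$ a field $(x^3-y^3)^2\zeta$ with $\zeta\in H^0(T_{\bP^2}(5))$, chosen so that all zeros outside $Z$ are good for small $t$. This does not change the $1$-jets along $Z$. Let $X_t$ be the blow-up of the $33$ points given by the roots of $Q$. The induced foliation $\cF_t$ is regular along the exceptional divisor $E$. Its only non-reduced singularity is the radial point $o$, which is log canonical.

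Let $H$ be the class of a line, and let $Z_t\cong Z$ be the strict transform of $Z$. Then
\[
Z_t\sim-K_{X_t},\qquad K_{\cF_t}\sim11H-E\sim Z_t+8H .
\]
So $K_{\cF_t}$ has degree zero on each component of $Z_t$, and it is nef and big. By Kawamata--Viehweg vanishing, for $m\ge1$,
\[
h^0(X_t,mK_{\cF_t})=\chi(X_t,K_{X_t}+mK_{\cF_t})+h^0(Z_t,mK_{\cF_t}).
\]
The first term is constant. The second is $1$ if $mK_{\cF_t}|_{Z_t}$ is trivial, and $0$ otherwise.

Triviality means that some form of degree $11m$ restricts to non-zero multiples of $Q^m$ at $(1,1,z)$, $(\omega,\omega^2,z)$ and $(\omega^2,\omega,z)$. The three multiples agree, since each leading coefficient is the value of the form at $o$. The three coefficients of $z^{11m-1}$ are the values of a linear form at three vectors with sum zero, so they add up to zero. This forces $t=0$. For $t=0$ such a form exists, since $Q=z^{11}-1$. Hence
\[
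h^0(X_0,mK_{\cF_0})=h^0(X_t,mK_{\cF_t})+1
\]
for all $m\ge1$ and all small $t\ne0$.
\end{ex}

\begin{ex}[Higher dimension]\label{e_higher}
Let $Y_t$ be the smooth ruled surfaces of Example \ref{e_general} with $i=1$ and $g=2$. Let $H=NS_\infty$ with $N$ large. By \eqref{e_jump} and \eqref{e_sections}, $h^0(Y_t,mH)$ jumps at $t=0$ for every $m\ge1$.

Let $\xi$ be a general section of $T_{\cY/\Delta}(H)$. It has finitely many zeros on $Y_0\setminus S_0$. So a general section $s$ of $H$ has no common zero with $\xi$ on $Y_t$, for small $t$. Let $T$ be an abelian variety of dimension $n-2$, with a basis $\partial_1,\dots,\partial_{n-2}$ of invariant vector fields. For $1\le r\le n-2$, the commuting fields
\[
s\,\partial_1+\xi,\ \partial_2,\ \dots,\ \partial_r
\]
define a regular foliation of rank $r$ on $Y_t\times T$. Its canonical divisor is the pull-back of $H$, so all its plurigenera jump at $t=0$.

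For an example of general type, let $B$ be a non-hyperelliptic curve of genus three. Consider vector fields on $\cY\times B$, tangent to the fibres over $\Delta$ and twisted by $H+K_B$. They form the space
\[
\big(H^0(T_{\cY/\Delta}(H))\otimes H^0(K_B)\big)\oplus H^0(\cY,H).
\]
The second summand shows that a general such field has no zero on $S_0\times B\subset Y_0\times B$. At every other point of $Y_0\times B$ these fields generate the tangent space. The linear parts of those which vanish at the point are all the $3\times3$ matrices whose last diagonal entry is zero. Every characteristic polynomial occurs among these matrices, so the dimension count above still applies.

We may therefore choose a field which has only good zeros for small $t$. It defines canonical foliations $\cF_t$ on $Y_t\times B$, with $K_{\cF_t}=H+K_B$ nef and big. The plurigenus
\[
p_m(\cF_t)=h^0(Y_t,mH)\,h^0(B,mK_B)
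\]
jumps at $t=0$ for every $m\ge1$.
\end{ex}

\begin{thebibliography}{McQ08}

\bibitem[Art68]{Art68} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968).

\bibitem[Bru01]{Bru01} M.~Brunella, \emph{Invariance par d\'eformations de la dimension de Kodaira d'un feuilletage sur une surface}, in: Essays on geometry and related topics, Monogr. Enseign. Math. \textbf{38}, 2001.

\bibitem[Bru03]{Bru03} M.~Brunella, \emph{Subharmonic variation of the leafwise Poincar\'e metric}, Invent. Math. \textbf{152} (2003).

\bibitem[Bru15]{Bru15} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs \textbf{1}, Springer, 2015.

\bibitem[CF18]{CF18} P.~Cascini and E.~Floris, \emph{On invariance of plurigenera for foliations on surfaces}, J. Reine Angew. Math. \textbf{744} (2018); arXiv:1502.00817.

\bibitem[Che21]{Che21} Y.-A.~Chen, \emph{Log canonical models of foliated surfaces}, arXiv:2103.12669.

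\bibitem[Che23]{Che23} Y.-A.~Chen, \emph{Log canonical foliation singularities on surfaces}, Math. Nachr. \textbf{296} (2023); arXiv:2104.00591.

\bibitem[Elk78]{Elk78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978).

\bibitem[Fan25]{Fan25} Z.~Fan, \emph{Volumes of foliations birationally bounded by algebraically integrable families}, arXiv:2512.21932.

\bibitem[FdB96]{FdB96} G.~Fern\'andez del Busto, \emph{A Matsusaka-type theorem on surfaces}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[HL21]{HL21} C.~D.~Hacon and A.~Langer, \emph{On birational boundedness of foliated surfaces}, J. Reine Angew. Math. \textbf{770} (2021); arXiv:1910.07709.

\bibitem[Har97]{Har97} B.~Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).

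\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[Liu17]{Liu17} J.~Liu, \emph{On invariance of plurigenera for foliated surface pairs}, arXiv:1707.07092.

\bibitem[McQ08]{McQ08} M.~McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem[MP13]{MP13} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013).

\bibitem[Men00]{Men00} L.~G.~Mendes, \emph{Kodaira dimension of holomorphic singular foliations}, Bol. Soc. Brasil. Mat. \textbf{31} (2000).

\bibitem[Mur25]{Mur25} T.~Murayama, \emph{Relative vanishing theorems for $\bQ$-schemes}, Algebr. Geom. \textbf{12} (2025).

\bibitem[Sak84]{Sak84} F.~Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984).

\bibitem[Ser96]{Ser96} F.~Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. \textbf{171} (1996).

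\bibitem[Siu98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998).

\bibitem[Siu02]{Siu02} Y.-T.~Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[SSV25]{SSV25} C.~Spicer, R.~Svaldi and S.~Velazquez, \emph{On moduli of foliated surfaces}, arXiv:2511.13491.

\end{thebibliography}

\end{document}
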